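\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}

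\begin{document}

\title{Framed symplectic sheaves via linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scalise proved that framed symplectic sheaves on a surface have a fine
moduli space, and that on $\PP^2_{\C}$ this space has an ADHM description,
is irreducible, and maps properly and birationally onto the symplectic
Uhlenbeck space. We give a short proof of this theorem. Existence and
irreducibility both come from linear systems of constant rank. The
connectedness of the moduli space of framed symplectic bundles, an input
of the original proof, becomes a consequence.
\end{abstract}

\maketitle

\section{Introduction}

Choose a line $l\subset\PP^2_{\C}$. Torsion-free sheaves of rank $r$ with
$c_2=n$, trivialized along $l$, form a moduli space $\cM(r,n)$. By
\cite{ADHM,Do}, its locally free locus parameterizes framed
$SU(r)$-instantons on the four-sphere. Allowing curvature to concentrate at
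points enlarges that locus to the Uhlenbeck space $\cM_0(r,n)$, which is
resolved by a projective morphism $\pi:\cM(r,n)\to\cM_0(r,n)$.

The symplectic group has its own Uhlenbeck space $\cM_{0,\Omega}(r,n)$, see
\cite{BFG,Ch}. Scalise \cite{Sc} obtained a counterpart of $\cM(r,n)$ by
equipping a framed sheaf $E$ with a form $\Lambda^2E\to\cO$ that extends a
fixed symplectic form $\Omega$ on the framing. His main results make up the
following theorem; the definitions are recalled in the text.

\begin{thm}\label{main}
Let $X$ be a smooth complex projective surface, $D\subset X$ an effective
big and nef divisor, and $r>0$ an even integer.
\begin{enumerate}
\item Framed symplectic sheaves on $(X,D)$ of rank $r$ with $c_2=n$ have a
fine moduli space $\cM^D_{X,\Omega}(r,n)$. It is a closed subscheme of the
moduli space of framed sheaves.
\end{enumerate}
For $(X,D)=(\PP^2,l)$ and $n\ge1$, denote this space by $\cM_\Omega(r,n)$.
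\begin{enumerate}\setcounter{enumi}{1}
\item The scheme $\cM_\Omega(r,n)$ is the quotient by $GL_n$ of the scheme
of stable symplectic ADHM data $(A,B,I,G)$. Its locally free locus is given
by $\det G\neq0$.
\item $\cM_\Omega(r,n)$ is irreducible, of dimension $n(r+2)$.
\item The morphism $\pi$ restricts to a projective, surjective and
birational morphism of schemes $\cM_\Omega(r,n)\to\cM_{0,\Omega}(r,n)$.
\end{enumerate}
\end{thm}

Our purpose is to simplify the proof. Like \cite{Sc}, we start from the
theory of ordinary framed sheaves (Theorems \ref{BM} and \ref{classical}).
The only other substantial results that we quote are the fundamental
theorems of classical invariant theory, used for (4).

In \cite{Sc}, part (1) is proved with Quot schemes, a computation of their
tangent spaces and a group quotient. Here it follows from the fact that the
form is the unique solution, if any, of a linear system. Part (2) then needs
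only a Koszul resolution. This replaces the lifting of morphisms to monads
and a separate closed embedding theorem for ADHM data.

The largest saving is in (3). The proof in \cite{Sc} assumes that the
locally free locus is connected, and reaches that locus by a chain of
explicit deformations, organized by the rank of $G$. We keep $G$ fixed and
aim at the locus where $A$ is cyclic. That locus is an iterated affine
bundle, and one deformation reaches it from any point.

Several ingredients are borrowed. Moving a matrix towards a cyclic one is the
classical approach to commuting matrices \cite{MT,Gu}; for symmetric
matrices and symplectic bundles, compare \cite{Bas} and
\cite[Sect.~7]{Ot}. Scalise, following Baranovsky, uses it on $\ker G$. Lemma
\ref{kernel} and the block form \eqref{blocks} also come from \cite{Sc}, and
the comparison of coefficients in Proposition \ref{forms} is that of
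\cite{JMW}. We prove all of these where they are needed.

Section 2 contains the definitions and two lemmas. Sections 3--6 prove the
four parts of Theorem \ref{main} in order. We do not revisit the further
results of \cite{Sc} on tangent spaces and singularities, and we do not
claim that $\cM_\Omega(r,n)$ is reduced (see Remark \ref{reduced}).

\section{Preliminaries and notation}

Schemes are of finite type over $\C$. A bilinear form $G$ on a vector space
$V$ is identified with a map $V\to V^\vee$. An endomorphism $A$ is
\emph{self-adjoint} for $G$ if $GA=A^\vee G$; the form may be degenerate.

\subsection{Linear systems}

\begin{lem}\label{linear}
Let $L$ be a matrix with $p$ columns and $c$ a column vector, whose entries
are regular functions on a scheme $S$. Let $Z\subset S\times\mathbb{A}^p$ be
the subscheme defined by $Lu=c$.
\begin{enumerate}
\item[(a)] If $L(s)$ is injective at every closed point $s$, then $Z\to S$
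is a closed embedding.
\item[(b)] Suppose that $S$ is smooth and irreducible, and that at every
closed point the system is solvable and $L(s)$ has rank $k$. Then $Z$ is
smooth and irreducible, of dimension $\dim S+p-k$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $k=p$ in case (a). Locally on $S$ some $k\times k$ minor is invertible,
so $k$ of the equations express $k$ of the unknowns in terms of the others.
The remaining equations become equations on $S\times\mathbb{A}^{p-k}$. This
proves (a). In case (b) they hold at all closed points, hence identically.
Thus $Z\to S$ is a Zariski locally trivial bundle with fibre
$\mathbb{A}^{p-k}$.
\end{proof}

\subsection{Framed symplectic sheaves}

Let $X$ and $D$ be as in Theorem \ref{main}, and let $(W,\Omega)$ be a
symplectic vector space of dimension $r$.

\begin{defn}
A \emph{framed sheaf} is a torsion-free sheaf $E$ of rank $r$, with
$c_1(E)=0$, together with an isomorphism $a:E|_D\to W\otimes\cO_D$. A form
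$\varphi:\Lambda^2E\to\cO_X$ is \emph{compatible} if
$\varphi|_D=\Omega\circ\Lambda^2a$. In that case $(E,a,\varphi)$ is a
\emph{framed symplectic sheaf}. A family over $S$ consists of the same data
on $X\times S$, with the sheaf flat over $S$ and its fibres as above.
Isomorphisms preserve all the data.
\end{defn}

\begin{rem}
The Pfaffian of a compatible form extends from the locally free locus of $E$
to a nonzero section of $(\det E)^{-1}$. As $c_1(E)=0$, this section has no
zeros. So $\det E\cong\cO_X$, as required in \cite{Sc}, and $\varphi$ is
nondegenerate wherever $E$ is locally free. Letting isomorphisms rescale the
data, as in \cite{Sc}, gives the same isomorphism classes.
\end{rem}

\begin{lem}\label{vanishing}
Let $(E,a)$ be a framed sheaf. A morphism $\psi:\Lambda^2E\to\cO_X$ with
$\psi|_D=0$ is zero.
\end{lem}

\begin{proof}
Otherwise the image of $\psi$ is a nonzero ideal contained in $\cO_X(-D)$.
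Off a finite set it equals $\cO_X(-D')$, where $D'-D$ is effective. The sheaf
$\Lambda^2E$ is trivial on every prime component $D_i$ of $D$. Hence
$\cO_X(-D')|_{D_i}$ has a nonzero section, and $D'\cdot D_i\le0$. Summing
gives $D'\cdot D\le0$. But $D$ is big and nef, so $D'\cdot D\ge D^2>0$.
\end{proof}

\section{The moduli space on a surface}

We use the following theorem, in the case of a trivial framing bundle.

\begin{thm}[{\cite[Thm.~3.1]{BM}}]\label{BM}
Framed sheaves on $(X,D)$ with $c_2=n$ have a quasi-projective fine moduli
space $\cM^D_X(r,n)$.
\end{thm}

The next proof adapts Grothendieck's construction of schemes of
homomorphisms \cite[7.7.8]{EGA}.

\begin{prop}\label{closed}
Let $(\cE,a)$ be a family of framed sheaves over $S$. There is a closed
subscheme $S_\Omega\subset S$ such that the pullback of the family along
$T\to S$ has a compatible form if and only if $T\to S$ factors through
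$S_\Omega$. The form is then unique.
\end{prop}

\begin{proof}
Because of the uniqueness assertion, we may assume that $S$ and $T=\Spec R$
are affine. Choose a presentation
\[
P_1\boxtimes\cO_S\xrightarrow{\ d\ }P_0\boxtimes\cO_S
\xrightarrow{\ q\ }\Lambda^2\cE\longrightarrow0,
\]
where $P_0,P_1$ are sums of line bundles on $X$. It remains a presentation
after any base change. A compatible form over $T$ is therefore an element
$u\in\Hom(P_0,\cO_X)\otimes R$ such that
\[
u\circ d=0,\qquad u|_D=\Omega\circ\Lambda^2a\circ q|_D .
\]
These equations take place in $\Hom(P_1,\cO_X)\otimes R$ and
$\Hom(P_0,\cO_D)\otimes R$. They form a finite linear system $Lu=c$ with
coefficients in $\cO(S)$. At a closed point $s$, the kernel of $L(s)$
consists of the forms on $\cE_s$ that vanish on $D$, so it is zero by Lemma
\ref{vanishing}. Now apply Lemma \ref{linear}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
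By uniqueness, every isomorphism of framed families preserves compatible
forms. Apply Proposition \ref{closed} to the universal family over
$S=\cM^D_X(r,n)$. The subscheme $S_\Omega$ represents the functor of framed
symplectic sheaves.
\end{proof}

\begin{rem}
Proposition \ref{closed} and its proof are valid over any algebraically
closed field. So part (1) holds over any such field for which the moduli
space of framed sheaves is available.
\end{rem}

\section{The moduli space on $\PP^2_{\C}$}

From now on $X=\PP^2$ has coordinates $(x:y:z)$ and $D=l=\{z=0\}$. We fix a
vector space $V$ of dimension $n\ge1$ and drop $(r,n)$ from the notation.

\subsection{ADHM data and monads}

Let $\MM$ be the scheme of quadruples
\[
(A,B,I,J)\in\End(V)^{\oplus2}\oplus\Hom(W,V)\oplus\Hom(V,W),
\qquad [A,B]+IJ=0 .
\]
A subspace of $V$ is called \emph{invariant} if $A$ and $B$ preserve it. A
quadruple is \emph{stable} if no proper invariant subspace contains $\im I$,
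and \emph{co-stable} if no nonzero invariant subspace lies in $\ker J$. Let
$\MM^s\subset\MM$ be the open stable locus, and put
$\widetilde W=V\oplus V\oplus W$. An $R$-point of $\MM^s$ defines a complex
\[
V\otimes\cO(-1)\xrightarrow{\ \alpha\ }\widetilde W\otimes\cO
\xrightarrow{\ \beta\ }V\otimes\cO(1)
\]
on $\PP^2_R$, where
\[
\alpha=\begin{pmatrix}zA+x\\ zB+y\\ zJ\end{pmatrix},\qquad
\beta=\begin{pmatrix}-zB-y& zA+x& zI\end{pmatrix}.
\]
Put $\cK=\ker\beta$ and $\cE=\cK/\im\alpha$.

\begin{thm}[{\cite[Ch.~2--3]{Na}, \cite{He}}]\label{classical}
The map $\beta$ is surjective, and $\cE$ is a family of framed sheaves with
$c_2=n$, its framing being induced by $W\subset\widetilde W$. The resulting
morphism $\MM^s\to\cM$ is a principal $GL(V)$-bundle. A closed point of
$\MM^s$ gives a locally free sheaf if and only if it is co-stable. The
induced morphism $\pi:\cM\to\cM_0:=\MM\git GL(V)$ is projective.
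\end{thm}

\begin{defn}
The scheme $\MM_\Omega$ of \emph{symplectic ADHM data} consists of the
quadruples $(A,B,I,G)$, with $A,B,I$ as above and $G$ a symmetric form on
$V$, such that
\begin{equation}\label{adhm}
GA=A^\vee G,\qquad GB=B^\vee G,\qquad [A,B]=CG,
\qquad\text{where } C=I\Omega^{-1}I^\vee .
\end{equation}
\end{defn}

Note that $C^\vee=-C$. Setting $J=-\Omega^{-1}I^\vee G$ defines a
$GL(V)$-equivariant morphism $\iota:\MM_\Omega\to\MM$. We put
$\MM^s_\Omega=\iota^{-1}(\MM^s)$.

\begin{lem}\label{kernel}
For a stable symplectic datum, $\ker G$ is the largest invariant subspace of
$\ker J$.
\end{lem}

\begin{proof}
By \eqref{adhm}, $\ker G$ is invariant, and $J$ vanishes on it. If
$Y\subset\ker J$ is invariant, then its $G$-orthogonal is invariant and
contains $\im I$. By stability this orthogonal is $V$, so $Y\subset\ker G$.
\end{proof}

\subsection{The ADHM description of $\cM_\Omega$}

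\begin{prop}\label{forms}
Let $(A,B,I,J)$ be an $R$-point of $\MM^s$. Compatible forms on $\cE$
correspond bijectively, and naturally in $R$, to symmetric forms $G$ on
$V\otimes R$ such that
\begin{equation}\label{relations}
GA=A^\vee G,\qquad GB=B^\vee G,\qquad \Omega J=-I^\vee G .
\end{equation}
\end{prop}

\begin{proof}
The exact sequence of vector bundles
\begin{equation}\label{dual}
0\to V^\vee\otimes\cO(-1)\xrightarrow{\ \beta^\vee\ }
\widetilde W^\vee\otimes\cO\to\cK^\vee\to0
\end{equation}
gives the Koszul resolution
\[
0\to S^2V^\vee\otimes\cO(-2)\to V^\vee\otimes\widetilde W^\vee\otimes\cO(-1)
\to\Lambda^2\widetilde W^\vee\otimes\cO\to\Lambda^2\cK^\vee\to0 .
\]
The sheaves $\cO(-1)$ and $\cO(-2)$ have no cohomology on $\PP^2_R$. Hence
every skew form on $\cK$ is the restriction of a unique skew form $F$ on
$\widetilde W\otimes R$.

This form descends to $\cE$ if and only if $F\alpha$ maps to zero in
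$\cK^\vee$. By \eqref{dual}, that means
\[
F\alpha=-\beta^\vee G
\]
for a necessarily unique $G\in\Hom(V,V^\vee)\otimes R$. The coefficients of
$x$ and $y$ in this equation prescribe the first two block columns of $F$.
Compatibility says that the last diagonal block is $\Omega$. Since $F$ is
skew, these conditions amount to
\[
F=\begin{pmatrix}0&G&0\\-G&0&0\\0&0&\Omega\end{pmatrix},\qquad G=G^\vee .
\]
For this $F$, the coefficient of $z$ is exactly \eqref{relations}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Propositions \ref{closed} and \ref{forms} say that $\iota$ identifies
$\MM^s_\Omega$ with $\MM^s\times_{\cM}\cM_\Omega$. By base change,
$\MM^s_\Omega\to\cM_\Omega$ is a principal $GL(V)$-bundle. By Lemma
\ref{kernel}, a stable datum is co-stable if and only if $\det G\ne0$. So
this condition defines the locally free locus $\cM^{reg}_\Omega$.
\end{proof}

\section{Irreducibility of $\cM_\Omega$}

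\subsection*{Strategy of the proof}

An endomorphism $A$ is \emph{cyclic} if $V=\C[A]v$ for some vector $v$, or
equivalently if all its eigenspaces are lines. This is an open condition, and
it implies that the centralizer of $A$ is $\C[A]$. Let
$\MM_\Omega^{cyc}\subset\MM_\Omega$ be the open subscheme where $A$ is
cyclic. We show that it is irreducible, and that its closure contains every
stable datum.

\subsection{The cyclic locus}

\begin{prop}\label{cyclic}
The scheme $\MM_\Omega^{cyc}$ is smooth and irreducible, of dimension
$n^2+n(r+2)$.
\end{prop}

\begin{proof}
Let $A$ have a cyclic vector $v$. The bilinear forms $H$ with $HA=A^\vee H$
are exactly those given by
\[
H\bigl(p(A)v,\,q(A)v\bigr)=\lambda\bigl(p(A)q(A)v\bigr),\qquad
\lambda\in V^\vee .
\]
They form a space of dimension $n$, and \emph{all of them are symmetric}
(as observed in \cite{TZ}).

Choose $G$ in this space, and choose $I$ freely. Consider $[A,B]=CG$ as a
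linear system for $B$. The map $B\mapsto[A,B]$ has the $n$-dimensional kernel
$\C[A]$, and its image is the orthogonal of $\C[A]$ for the trace form. We
have $\tr(CGp(A))=0$ for every polynomial $p$, because $C$ is skew and
$Gp(A)$ is symmetric. So the system is solvable. Applying Lemma
\ref{linear}(b) first to $G$ and then to $B$, we see that these quadruples
form a smooth irreducible variety $Z$ of dimension $n^2+n+nr+n$.

It remains to show that $H=GB-B^\vee G$ vanishes on $Z$. At any closed point,
\[
A^\vee H-HA=G[A,B]+[A,B]^\vee G=G(C+C^\vee)G=0 .
\]
Thus $H$ is symmetric. It is also skew, so $H=0$. As $Z$ is reduced,
$Z=\MM_\Omega^{cyc}$.
\end{proof}

\subsection{The general case}

We need a classical normal form, cf.\ \cite[Ch.~XI]{Ga}.

\begin{lem}\label{jordan}
Let $B$ be self-adjoint for a nondegenerate symmetric form $G$. Then $B$ is
an orthogonal direct sum of Jordan blocks.
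\end{lem}

\begin{proof}
Distinct generalized eigenspaces are orthogonal, so after subtracting a
scalar we may assume that $B$ is nilpotent. Let $m\ge0$ be maximal with
$B^m\neq0$. The symmetric form $GB^m$ is nonzero, so $G(B^mv,v)\ne0$ for some
$v$. For $0\le i,j\le m$, the number $G(B^iv,B^jv)$ is zero if $i+j>m$ and
nonzero if $i+j=m$. Hence $v,Bv,\dots,B^mv$ is a basis of a nondegenerate
$B$-invariant subspace. Repeat on its orthogonal complement.
\end{proof}

\begin{prop}\label{dense}
If a symplectic datum is stable, or has $\det G\neq0$, then it lies in the
closure of $\MM_\Omega^{cyc}$.
\end{prop}

\begin{proof}
Put $V''=\ker G$ and choose a complement $V'$. As $V''$ is invariant, we can
write
\begin{equation}\label{blocks}
A=\begin{pmatrix}A'&0\\a&A''\end{pmatrix},\quad
B=\begin{pmatrix}B'&0\\b&B''\end{pmatrix},\quad
I=\begin{pmatrix}I'\\I''\end{pmatrix},\quad
G=\begin{pmatrix}G'&0\\0&0\end{pmatrix},
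\end{equation}
with $G'$ nondegenerate. Then $J=(J',0)$, where
$J'=-\Omega^{-1}(I')^\vee G'$. For matrices of this shape, \eqref{adhm} says
that $A'$ and $B'$ are self-adjoint for $G'$ and that
\begin{gather}
[A',B']+I'J'=0,\qquad [A'',B'']=0,\label{diagonal}\\
aB'-B''a+A''b-bA'+I''J'=0.\label{offdiagonal}
\end{gather}

The left side of \eqref{offdiagonal} is a linear function of $(a,b,I'')$. We
claim that it is onto $\Hom(V',V'')$. This is trivial if $V''=0$, so assume
that the datum is stable. A map $f:V''\to V'$ that annihilates the image
under the trace pairing satisfies
\[
B'f=fB'',\qquad A'f=fA'',\qquad J'f=0 .
\]
Then $f(V'')\oplus V''$ is an invariant subspace of $\ker J$. Lemma
\ref{kernel} gives $f=0$, which proves the claim.

Decompose $B'$ and $B''$ into Jordan blocks, orthogonally in the case of
$B'$ (Lemma \ref{jordan}). Add a scalar to each block so that, over both
spaces, no two blocks have the same eigenvalue. This produces endomorphisms
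$N'$ of $V'$ and $N''$ of $V''$ such that
\[
[N',B']=0,\quad [N'',B'']=0,\quad N'\text{ is self-adjoint},\quad
N'\oplus N''\text{ is cyclic}.
\]

Now replace $A'$ and $A''$ by
\[
A'_t=A'+tN',\qquad A''_t=A''+tN'',
\]
keeping $B'$, $B''$, $I'$ and $G$ fixed. Self-adjointness and
\eqref{diagonal} persist. By the claim, the homogeneous system
\eqref{offdiagonal} has constant rank for $t$ in a Zariski open neighbourhood
$T\subset\mathbb{A}^1$ of $0$. By Lemma \ref{linear}(b), its solutions
$(t,a,b,I'')$ form an irreducible variety $Z$ mapping onto $T$. This variety
parameterizes symplectic data, among them the given one.

Since $N'\oplus N''$ is cyclic, so is
$A'_t\oplus A''_t=t\bigl(N'\oplus N''+t^{-1}(A'\oplus A'')\bigr)$ for all but
finitely many $t$. For such $t$, any block triangular matrix $A_t$ with these
diagonal blocks satisfies
\[
\dim\ker(A_t-\lambda)\le\dim\ker(A'_t-\lambda)+\dim\ker(A''_t-\lambda)\le1
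\]
for every $\lambda\in\C$, and so is cyclic. Thus a dense open subset of $Z$
maps to $\MM_\Omega^{cyc}$, and all of $Z$ maps to its closure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
There are stable data with $\det G\neq0$. For example, take
$A=\operatorname{diag}(1,\dots,n)$, $B=0$, $G=1$, and $I$ with image spanned
by $(1,\dots,1)$; here $C=0$, since it is skew of rank at most one. By
Proposition \ref{dense}, both $\MM^s_\Omega$ and $\{\det G\ne0\}$ are
nonempty open subsets of the closure of $\MM_\Omega^{cyc}$. By Proposition
\ref{cyclic}, both are irreducible of dimension $n^2+n(r+2)$. Part (2) now
gives the result.
\end{proof}

\begin{cor}\label{regdense}
The locus $\cM^{reg}_\Omega$ is irreducible and dense in $\cM_\Omega$. The
locus $\{\det G\neq0\}\subset\MM_\Omega$ is irreducible. \qed
\end{cor}

\section{Relations with Uhlenbeck spaces}

\subsection{Invariant functions}

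\begin{defn}
Fix a nondegenerate symmetric form $G_0$ on $V$, with orthogonal group
$O(V)$. Let $\XX\subset\MM_\Omega$ be the subscheme $G=G_0$. The
\emph{symplectic Uhlenbeck space} is $\cM_{0,\Omega}=\XX\git O(V)$.
\end{defn}

Fix a basis $e_1,\dots,e_r$ of $W$. For a word $w$ in $A$ and $B$, let
$\bar w$ be the reversed word, and consider the $GL(V)$-invariant functions
\[
t_w=\tr w,\qquad s_w^{ij}=G(Ie_i,\,wIe_j)
\]
on $\MM_\Omega$.

\begin{lem}\label{invariants}
The restrictions of the $t_w$ and $s^{ij}_w$ generate $\C[\XX]^{O(V)}$. Every
polynomial relation among them that holds on $\XX$ holds on $\MM_\Omega$.
\end{lem}

At the closed points of $\MM^s_\Omega$, the second assertion is immediate
from invariance and Corollary \ref{regdense}. The analysis of relations below
is needed only to take care of possible nilpotents.

We use Weyl's two fundamental theorems for $O(V)$, in the form stated in
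\cite[Sect.~3.1]{LZ}. The first says that the invariant multilinear forms on
$V$ are spanned by the products $\prod G_0(v_i,v_j)$ attached to perfect
matchings of the arguments. The second says that the linear relations among
these products are spanned by the following ones: choose two disjoint sets
of $n+1$ arguments, fix a matching of the other arguments, and take the
alternating sum over all bijections between the two sets.

\begin{proof}
\emph{Reversal.} On $\MM_\Omega$ we have $Gw=\bar w^\vee G$, and hence
$s^{ij}_w=s^{ji}_{\bar w}$. Also $t_w=t_{\bar w}$. Indeed, transposition gives
$\tr(CGw)=-\tr(CG\bar w)$. By \eqref{adhm}, the linear function
$w\mapsto t_w-t_{\bar w}$ on the free algebra therefore vanishes on the
two-sided ideal generated by $AB-BA$. It also vanishes on the words $A^iB^j$,
which span the quotient.

\emph{Graphs.} Consider finite graphs, with loops and multiple edges allowed,
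whose vertices are either two-valent and labelled $A$ or $B$, or one-valent
and labelled by one of $1,\dots,r$. Their isomorphism classes are a basis of
an algebra $\mathcal{G}$ under disjoint union. Send a cycle reading $w$ to
$t_w$, and a path from $i$ to $j$ reading $w$ to $s_w^{ij}$. The direction of
reading does not matter, so this defines a homomorphism
$\ev:\mathcal{G}\to\C[\MM_\Omega]$. On $\XX$, it contracts the symmetric
tensors $A,B$ and the vectors $Ie_i$ along the edges.

The restricted map $\mathcal{G}\to\C[\XX]^{O(V)}$ is onto, and its kernel is
spanned by elements of two kinds.
\begin{enumerate}
\item[(R1)] The sums $\sum_\sigma\sgn(\sigma)\Gamma_\sigma$. Here $\Gamma$ is
a graph with free half-edges $p_0,\dots,p_n,q_0,\dots,q_n$, and
$\Gamma_\sigma$ is obtained by joining each $p_k$ to $q_{\sigma(k)}$.
\item[(R2)] The elements obtained from a graph with one extra, oriented,
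two-valent vertex by substituting $AB-BA-CG$ for that vertex. The term
$CG=\sum_{i,j}(\Omega^{-1})_{ij}\,Ie_i\,G(Ie_j,\cdot\,)$ cuts the graph
there, creating one-valent vertices $i$ and $j$.
\end{enumerate}
To see this, let $Y$ be the vector space of all triples $(A,B,I)$ with $A,B$
self-adjoint for $G_0$. Polarize, with one argument for each half-edge. The
two fundamental theorems then present $\C[Y]^{O(V)}$ as $\mathcal{G}$ modulo
the span of (R1). By complete reducibility, $\C[Y]^{O(V)}$ maps onto
$\C[\XX]^{O(V)}$. For the same reason, the kernel consists of the functions
$f(A,B,I,[A,B]-CG_0)$, where $f$ is an invariant of $Y\oplus\End(V)$ that is
linear in the last variable. By the first fundamental theorem, these
functions are spanned by (R2).

\emph{Relations.} It remains to check that $\ev$ kills both kinds. For (R2)
this is \eqref{adhm}. For (R1), suppose that a component of $\Gamma$ joins two
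of the $p_k$, or two of the $q_k$, and reads $w$. Reversing it changes the
sign of the sum, so we may replace $w$ by $\frac12(w-\bar w)$. This element
lies in the ideal generated by $AB-BA$. Modulo (R2), we may therefore cut the
component into two paths that end in one-valent vertices.

By induction we may assume that no such component occurs. Regard each $p_k$
as a factor $V$ and each $q_k$ as a factor $V^\vee$. Every component with a
free half-edge is then a vector $wIe_i$, a covector $G(Ie_j,w\,\cdot\,)$, or
an endomorphism $w$. The value of (R1) is a multiple of the contraction of
their tensor product with
$\sum_\sigma\sgn(\sigma)\sigma\in\End(V^{\otimes(n+1)})$. This operator is
zero, because $\dim V=n$.
\end{proof}

\subsection{The morphism to the Uhlenbeck space}

\begin{proof}[Proof of Theorem \ref{main}(4)]
By Lemma \ref{invariants}, the functions $t_w$ and $s_w^{ij}$ define a
$GL(V)$-invariant morphism $\MM_\Omega\to\cM_{0,\Omega}$ that extends the
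quotient map of $\XX$. By part (2), it induces a morphism
$\pi_\Omega:\cM_\Omega\to\cM_{0,\Omega}$.

The first fundamental theorem for $GL(V)$ \cite{Pr} says that $\C[\cM_0]$ is
generated by the traces $\tr w$ and the entries of the matrices
$-\Omega JwI$. Under $\iota$ these pull back to the $t_w$ and $s_w^{ij}$.
Hence $\iota|_{\XX}$ induces a closed embedding $\cM_{0,\Omega}\subset\cM_0$,
and $\pi_\Omega$ is the restriction of $\pi$. In particular $\pi_\Omega$ is
projective.

The Gram matrix of the vectors $wIe_i$ has entries $s^{ij}_{\bar ww'}$. It
has rank $n$ if and only if these vectors span $V$ and $G$ is nondegenerate,
and spanning is the same as stability. So the rank condition defines an open
subscheme $U\subset\cM_{0,\Omega}$ with
\[
\pi_\Omega^{-1}(U)=\cM_\Omega^{reg},\qquad U=\XX^s\git O(V),
\qquad\text{where }\XX^s=\XX\cap\MM^s_\Omega .
\]
Nondegenerate symmetric forms make up the homogeneous space $GL(V)/O(V)$.
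Over $\cM^{reg}_\Omega$, the form $G$ therefore reduces the principal bundle
of part (2) to a principal $O(V)$-bundle $\XX^s\to\cM^{reg}_\Omega$. Thus
$\cM^{reg}_\Omega$ and $U$ are both categorical quotients of $\XX^s$, and
$\pi_\Omega$ is an isomorphism over $U$.

By Corollary \ref{regdense}, $\cM_\Omega^{reg}$ is dense. Moreover
$\cM_{0,\Omega}$ is irreducible, being the image of $\{\det G\ne0\}$, so $U$
is dense as well. Hence $\pi_\Omega$ is birational. Its image is closed and
contains $U$, so it is surjective.
\end{proof}

\begin{cor}
We have $\cM_\Omega=\pi^{-1}(\cM_{0,\Omega})$ as schemes. This scheme has the
same support as the strict transform of $\cM_{0,\Omega}$, that is, the
closure of the locally free locus in $\pi^{-1}(\cM_{0,\Omega})$.
\end{cor}

\begin{proof}
One inclusion has just been proved. Conversely, let $(A,B,I,J)$ be an
$R$-point of $\MM^s$ that maps to $\cM_{0,\Omega}$. By stability, the vectors
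$wIe_i$ generate $V\otimes R$. Put
\[
G(wIe_i,\,w'Ie_j)=-\langle\Omega J\bar ww'Ie_j,\,e_i\rangle .
\]
The right side is the value of $s^{ij}_{\bar ww'}$, so it is symmetric in
$(w,i)$ and $(w',j)$. It respects linear relations among the vectors
$w'Ie_j$, and by symmetry also among the $wIe_i$. So $G$ is a well-defined
symmetric form. It satisfies \eqref{relations} by construction, and the point
lies in $\MM^s_\Omega$. The last assertion follows from Corollary
\ref{regdense}.
\end{proof}

\begin{rem}\label{reduced}
In \cite[Sect.~6]{Sc}, the comparison with the strict transform is stated as
an isomorphism and deduced from irreducibility. That deduction identifies the
supports. To identify the scheme structures one would need $\cM_\Omega$ to be
reduced, and we prove this only on a dense open subset (Proposition
\ref{cyclic}). Because of Lemma \ref{invariants}, Theorem \ref{main} does not
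depend on this question.
\end{rem}

\end{document}
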